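\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ver}{\mathrm{Ver}_p}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ham}{ham}

\title{On graphs of bounded degree, edge-connection ranks grow
factorially or with an integer base}
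\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whistler proved that a multiplicative complex graph parameter has
exponentially bounded edge-connection rank exactly when it is a mixed
partition function. We treat parameters that need not be multiplicative,
such as the number of Hamiltonian cycles. For every complex-valued
function $f$ of graphs of bounded degree, either
$\rk M_{f,2n}\ge(2n-1)!!$ for all $n$, or $\rk M_{f,2n}$ equals $R^{2n}$
up to polynomial factors, for an integer $R$. In the second case, if free
circles contribute a constant factor, $f$ is a linear functional of the
generic mixed partition function with $R$ colours, and $R$ is the least
such number. If $f$ is also rational-valued, it can be computed on graphs
of cutwidth $w$ in time $R^w$ times a polynomial; for networks of gadgets
this base is optimal under the Strong Exponential Time Hypothesis. The
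degree bound cannot be dropped. The proof filters fragments by the tensor
ideals of the Brauer category and applies Hilbert's finiteness theorem to
each layer. We also classify the multiplicative parameters of exponential
rank in positive characteristic, where ordinary edge-colouring models
suffice and the base need not be an integer.

\medskip
\noindent\textit{MSC 2020:} 05C31, 18M05 (primary); 15A72, 17B10, 68Q27
(secondary).

\noindent\textit{Keywords:} graph parameter; connection matrix; mixed
partition function; Brauer category; orthosymplectic supergroup;
cutwidth; Verlinde category.
\end{abstract}

\tableofcontents

\section{Introduction}

How fast can the connection ranks of a graph parameter grow, and what
does slow growth force? Freedman, Lov\'asz and Schrijver \cite{FLS07}
made connection matrices a tool for recognising partition functions.
Szegedy \cite{Sze07} carried the method over to edge-colouring models,
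and Schrijver \cite{Sch15} characterised the complex ones by a rank
bound. Regts and Sevenster \cite{RS21} introduced mixed partition
functions, which have fermionic as well as ordinary colours, and
conjectured that they account for all exponentially bounded
edge-connection rank. Whistler \cite{Whi26} recently proved this, and
identified the base of the exponential as the least number of colours of
a model. All these theorems concern parameters that are multiplicative
over disjoint unions.

Many of the parameters for which low rank has proved most useful are not
multiplicative. The single-exponential algorithms for connectivity
problems \cite{BCKN15,CKN18} rest on the low rank of matrices attached to
Hamiltonian cycles and spanning trees, and the growth of these ranks has
been found one matrix at a time \cite{RS95,CKN18,CLN18}. The
multiplicative theory does not cover them indirectly either: the number
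of Hamiltonian cycles is not a finite linear combination of mixed
partition functions and their derivatives (Proposition~\ref{prop:notjet}).

We prove a theorem that makes no assumption on the parameter. Fix
$\Delta\ge1$. A \emph{$\Delta$-graph} is a finite multigraph, with free
circles allowed, whose vertices have degrees between $1$ and $\Delta$.
We write $M_{f,t}$ for the $t$-th edge-connection matrix of $f$.

\begin{theo}[Main Theorem]\label{theo:main}
Let $f$ be any complex-valued parameter of $\Delta$-graphs. Exactly one
of the following holds.
\begin{enumerate}
\item[(a)] $\rk M_{f,2n}\ge(2n-1)!!$ for every $n\ge1$.
\item[(b)] There are an integer $R_f\ge0$ and a constant $c$ such that
$\rk M_{f,t}\le t^{c}R_f^{\,t}$ for all $t\ge2$, and
$\rk M_{f,t}\ge t^{-c}R_f^{\,t}$ for all even $t\ge2$.
\end{enumerate}
\end{theo}

Infinite ranks are allowed in (a). The theorem is false for graphs of
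unbounded degree (Proposition~\ref{prop:unbounded}), in contrast with the
multiplicative case.

The integer $R_f$ counts colours. The \emph{generic mixed partition
function} $P_{k,\ell}$ is the partition function on $\C^{k|2\ell}$ whose
vertex weights are indeterminates, commuting or anticommuting according
to their parity. It takes values in a polynomial superalgebra, and the
mixed partition functions on $\C^{k|2\ell}$ are its composites with
algebra homomorphisms to $\C$. Say that $f$ has \emph{circle factor}
$\delta$ if $f(G\sqcup\bigcirc)=\delta f(G)$ for all $G$, where
$\bigcirc$ is the free circle.

\begin{theo}[Models]\label{theo:models}
Let $f\ne0$ be a complex-valued parameter of $\Delta$-graphs with finite
edge-connection ranks and circle factor $\delta$. Then
$f=\lambda\circ P_{k,\ell}$ for some linear functional $\lambda$ if and
only if $k-2\ell=\delta$ and $f$ is in case (b) with $R_f\le k+2\ell$.
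In case (b) there is such a pair $(k,\ell)$ with $k+2\ell=R_f$.
\end{theo}

This is the characterisation of \cite[Theorem~7.5]{Whi26} with linear
functionals in place of homomorphisms. Its force lies in the fact that
$\lambda$ may have infinite support; for Hamiltonian cycles it is an
integral over a segment. Nevertheless it can be evaluated efficiently.

\begin{theo}[Evaluation]\label{theo:eval}
Let $f$ be a rational-valued parameter of $\Delta$-graphs that has a
circle factor and is in case (b), with $R_f\ge1$.
\begin{enumerate}
\item[(i)] Given a $\Delta$-graph $G$ and a vertex ordering of cutwidth
$w$, one can compute $f(G)$ in time $R_f^{\,w}\,|G|^{O(1)}$. The same
holds for networks built from any fixed finite set of gadgets.
\item[(ii)] If $R_f\ge2$ and $0<\varepsilon<1$, there is a finite set of
gadgets whose networks cannot be evaluated in time
$(R_f-\varepsilon)^{w}\,|G|^{O(1)}$, unless the Strong Exponential Time
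Hypothesis fails.
\end{enumerate}
\end{theo}

A gadget here is a rational linear combination of fragments. Finite
connection rank has long been known to give algorithms on graphs of
bounded width \cite[Chapter~6]{Lov12}, but multiplying by dense
transition matrices costs the square of the rank. Part (i) removes this
overhead for all parameters at once. Part (ii) is about gadget networks,
and does not say that $f$ itself is hard.

Integrality is a feature of characteristic zero. In positive
characteristic we settle the multiplicative case, for graphs of
arbitrary degree, and there no fermionic colours are needed.

\begin{theo}[Positive characteristic]\label{theo:charp}
Let $\Bbbk$ be a finite or algebraically closed field of characteristic
$p>0$, and let $f$ be a $\Bbbk$-valued parameter of all graphs with
$f(\varnothing)=1$. There is a real $R$ with $\rk M_{f,t}\le R^t$ for all
$t\ge0$ if and only if $f$ is the partition function of an ordinary
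edge-colouring model over $\Bbbk$. In that case there are integers
$m_1,\dots,m_{p-1}\ge0$ with
\[
\lim_{n\to\infty}(\rk M_{f,2n})^{1/2n}
=\sum_{i=1}^{p-1}m_i\,\frac{\sin(i\pi/p)}{\sin(\pi/p)}.
\]
If $\Bbbk$ is algebraically closed and $p$ is odd, the least number of
colours of a model is $\sum_i i\,m_i$.
\end{theo}

The proof in \cite{Whi26} shows that the connection category is
semisimple and then applies Deligne's theorem. Without multiplicativity
the category is in general not semisimple, so we take another route.
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:brauer}
views fragments as a functor on the Brauer category. The tensor ideals of
that category form a chain indexed by orthosymplectic supergroups, by a
theorem of Coulembier \cite{Cou18}. The chain cuts each connection space
into finitely many layers. The supergroups are not linearly reductive,
which is the obstruction met in \cite{RS21}, but every element of a layer
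factors through a \emph{projective} module of its supergroup. Maps out of
projective modules are governed by the even subgroup, which is reductive.
Section~\ref{sec:layers} uses this to bound each layer and proves
Theorems~\ref{theo:main} and~\ref{theo:models}. Section~\ref{sec:eval}
uses the same layers to rewrite every graph as a combination of graphs of
bounded cutwidth, and proves Theorem~\ref{theo:eval}.
Section~\ref{sec:examples} gives examples, and Section~\ref{sec:charp}
proves Theorem~\ref{theo:charp}.

The new step is the analysis of the layers. Its main inputs are
Coulembier's theorem and the fundamental theorems of orthosymplectic
invariant theory \cite{LZ17,Zha18}. The lower bound on ranks is the
Cauchy--Schwarz argument of \cite[Lemma~4.9]{Whi26}. The reduction in
Theorem~\ref{theo:eval}(ii) follows the scheme of \cite{LMS18}, with
linear combinations used as in \cite{CLN18}. Theorem~\ref{theo:charp}
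adds a lifting argument to the method of \cite{Whi26} and the theorem of
Coulembier, Etingof and Ostrik \cite{CEO23}. The Main Theorem has
analogues in two other subjects: the integrality of the exponent of an
associative PI-algebra \cite{GZ99}, and the jumps in the speed of
hereditary graph properties \cite{BBW00}. We use neither.

We do not treat vertex-connection matrices, nor non-multiplicative
parameters in positive characteristic.

\section{Fragments, ideals, and the generic partition function}
\label{sec:prelim}

\subsection{Fragments and ideals}

We follow the conventions of \cite[\S2]{Whi26}. A \emph{$t$-fragment} is
a multigraph with $t$ additional open edge-ends, labelled $1,\dots,t$.
Open ends are not counted as vertices. An edge with both ends open is a
\emph{strand}, and a fragment consisting only of strands is a
\emph{matching}. Gluing the equally labelled ends of two $t$-fragments
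gives a graph $x\ast y$, and $M_{f,t}(x,y)=f(x\ast y)$. Except in
Sections~\ref{subsec:unbounded} and~\ref{sec:charp}, all vertex degrees
lie between $1$ and $\Delta$.

Let $\F_t$ be the vector space with the $t$-fragments as a basis. An
\emph{ideal} is a sequence of subspaces $N_t\subseteq\F_t$ that is stable
under relabelling, under disjoint union with any fragment, and under
gluing two open ends of a fragment to each other. It is \emph{proper} if
$\varnothing\notin N_0$. We write $A_t=\F_t/N_t$.

The kernels of the matrices $M_{f,t}$ form an ideal, since each of the
three operations can be moved to the other argument of $f(x\ast y)$. This
\emph{connection kernel} is the largest ideal with $f(N_0)=0$, and for it
$\dim A_t=\rk M_{f,t}$.

\begin{lemm}\label{lemm:monotone}
If $A_{2n}$ is finite-dimensional, then so are $A_0,A_2,\dots,A_{2n}$.
\end{lemm}

\begin{proof}
Gluing the last two ends maps $A_{t+2}$ to $A_t$. Every fragment other
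than $\varnothing$ has an edge or a circle, and cutting it shows that the
fragment lies in the image.
\end{proof}

\subsection{The generic mixed partition function}

Let $V=\C^{k|2\ell}$ carry its standard nondegenerate even supersymmetric
form, with copairing $C\in V\otimes V$. Taking symmetric powers in the
super sense, put
\[
W=\bigoplus_{d=1}^{\Delta}\Sym^dV,\qquad
\OO=\bigoplus_{m\ge0}\OO_m,\qquad \OO_m=\Sym^mW.
\]
Thus $\OO$ is a polynomial ring in finitely many commuting and
anticommuting variables.

Given a graph $G$ with $m$ vertices, place a copy of $C$ on each edge,
regroup the tensor factors by vertices, and project to $\OO_m$. Multiply
by $k-2\ell$ for each free circle. The result is $P_{k,\ell}(G)$. A
homomorphism of superalgebras $\OO\to\C$ is an even functional on $W$.
The composites of these homomorphisms with $P_{k,\ell}$ are the mixed
partition functions on $\C^{k|2\ell}$, by
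\cite[Lemma~5.5 and Theorem~6.1]{Whi26}.

\section{The Brauer category and its tensor ideals}\label{sec:brauer}

\subsection{Fragments as a functor}

Fix $\delta\in\C$. The Brauer category has objects $X^{\otimes t}$. Its
morphisms are linear combinations of matchings, composed by gluing, with
each circle replaced by $\delta$. Let $\D$ be its additive idempotent
completion. In $\D$ define
\[
O_m=\Sym^m\Bigl(\bigoplus_{d=1}^{\Delta}\Sym^dX\Bigr),
\qquad
\F(Y)=\bigoplus_{m\ge0}\Hom_{\D}(Y,O_m).
\]
A circle-free $t$-fragment with $m$ vertices is a perfect matching of its
open ends and the half-edge slots of its vertices. This matching is taken
up to permutations of the slots at each vertex and of vertices of equal
degree. Hence $\F(X^{\otimes t})$ is $\F_t$ modulo the relation
$\bigcirc=\delta$. Disjoint union becomes the product
$\F(Y)\otimes\F(Z)\to\F(Y\otimes Z)$ induced by the multiplication
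$O_m\otimes O_{m'}\to O_{m+m'}$. Relabelling and gluing become
precomposition with morphisms of $\D$.

Let $N$ be an ideal containing $\bigcirc-\delta\varnothing$. It is stable
under precomposition with all matchings. It therefore extends, by sums
and summands, to a subfunctor $N(Y)\subseteq\F(Y)$ that is stable under
products with arbitrary elements. Let $\J_N(Y,Z)$ consist of the
morphisms $Y\to Z$ whose adjoint $Y\otimes Z^*\to\one=O_0$ lies in $N$.
This is a tensor ideal of $\D$, and it is proper if $N$ is. Moreover
\begin{equation}\label{eq:generated}
\J_N(Y,O_m)\subseteq N(Y),
\end{equation}
because a morphism $Y\to O_m$ is obtained from the product of its adjoint
with $\id\in\F(O_m)$ by precomposing with a coevaluation.

\subsection{Orthosymplectic supergroups}

For $\delta\in\mathbb{Z}$, list the pairs of nonnegative integers with
$k-2\ell=\delta$ as $(k_j,\ell_j)=(k_0+2j,\ell_0+j)$, $j\ge0$. Put
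$V_j=\C^{k_j|2\ell_j}$ and $G_j=\mathrm{OSp}(V_j)$. The even subgroup
$H_j=\mathrm{O}(k_j)\times\mathrm{Sp}(2\ell_j)$ is reductive. By a
$G_j$-module we mean a rational supermodule on which $(1,-1)\in H_j$ acts
as the parity operator. Morphisms are even.

Let $\omega_j$ be the symmetric monoidal functor from $\D$ to
$G_j$-modules that sends $X$ to $V_j$, and let $\J_j$ be its kernel. Put
$n_j=(k_j+1)(\ell_j+1)$. We also set $\J_{-1}=\D$ and $n_{-1}=0$. We use
the following known results.

\begin{theo}\label{theo:known}
\begin{enumerate}
\item[(i)] \textup{\cite{LZ17}} The functor $\omega_j$ is full.
\item[(ii)] \textup{\cite[\S7]{Cou18}} If $\delta\in\mathbb{Z}$, the
nonzero proper tensor ideals of $\D$ are exactly
$\J_0\supsetneq\J_1\supsetneq\cdots$. If $\delta\notin\mathbb{Z}$, there
are none.
\item[(iii)] \textup{\cite{Zha18,Cou18}} $\J_j(X^{\otimes2n},\one)\ne0$
if and only if $n\ge n_j$.
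\end{enumerate}
\end{theo}

Let $\fg=\fg_0\oplus\fg_1$ be the Lie superalgebra of $G_j$. For a
finite-dimensional $H_j$-module $M$, the $G_j$-module
$\Ind M=U(\fg)\otimes_{U(\fg_0)}M$ is finite-dimensional, and
\[
\Hom_{G_j}(\Ind M,-)=\Hom_{H_j}(M,-).
\]
So $\Ind M$ is projective, and every finite-dimensional module is a
quotient of one of these. As in any tensor category with enough
projectives, projective modules are injective and are stable under
tensoring with finite-dimensional modules \cite[\S\S4.2, 6.1]{EGNO15}.
The next lemma is close to results of \cite{CH17}; we derive it from
Theorem~\ref{theo:known}.

\begin{lemm}\label{lemm:proj}
Let $j\ge0$.
\begin{enumerate}
\item[(a)] Every finite-dimensional projective $G_j$-module is isomorphic
to $\omega_jY$ for some $Y\in\D$.
\item[(b)] If $\varphi\in\J_{j-1}$, then $\omega_j\varphi$ factors
through a finite-dimensional projective module.
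\item[(c)] The projective cover of $\one$ is a direct summand of
$V_j^{\otimes2n_{j-1}}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) The module $V_j$ is faithful and self-dual, so every
finite-dimensional module is a subquotient of a sum of its tensor powers.
A subquotient that is projective and injective is a summand. The
corresponding idempotent lifts to $\D$, since $\omega_j$ is full and
endomorphism algebras in $\D$ are finite-dimensional.

(b) The morphisms with this property form a tensor ideal containing
$\J_j$. By (a) it contains an identity morphism that is not in $\J_j$.
By Theorem~\ref{theo:known}(ii) it contains $\J_{j-1}$.

(c) By Theorem~\ref{theo:known}(iii) some morphism
$X^{\otimes2n_{j-1}}\to\one$ lies in $\J_{j-1}$ but not in $\J_j$. By (b)
its image under $\omega_j$ factors through a projective module, and hence
through the projective cover $Q\to\one$. The resulting map to $Q$ is
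nonzero on the top of $Q$. So it is surjective, and it splits.
\end{proof}

Write $\OO^{(j)}$ for the algebra $\OO$ built from $V_j$, and put
$K_j(Y)=\bigoplus_m\J_j(Y,O_m)$. Each $K_j$ is an ideal, and $K_{-1}=\F$.
By fullness,
\begin{equation}\label{eq:covariants}
\F(Y)/K_j(Y)=\Hom_{G_j}(\omega_jY,\OO^{(j)}).
\end{equation}
For $Y=\one$ the quotient map is $P_{k_j,\ell_j}$.

\section{Layers, invariants, and the proof of the Main Theorem}
\label{sec:layers}

The work of this section is the following proposition.

\begin{prop}\label{prop:key}
Let $N$ be a proper ideal containing $\bigcirc-\delta\varnothing$.
Suppose that for some $n\ge1$ the space $A_{2n}$ is finite-dimensional
and $N_{2n}$ contains a nonzero combination of matchings. Then
$\delta\in\mathbb{Z}$ and $\J_N=\J_r$ for some $r\ge0$. With
$R=k_r+2\ell_r$, there is a constant $c$ such that:
\begin{enumerate}
\item[(i)] $\dim A_t\le t^cR^t$ for all $t\ge2$;
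\item[(ii)] $\dim A_t\ge t^{-c}R^t$ for all even $t\ge2$.
\end{enumerate}
\end{prop}

The tensor ideal $\J_N$ is nonzero and proper. So
Theorem~\ref{theo:known} gives $\delta\in\mathbb{Z}$, $\J_N=\J_r$ and
$n_r\le n$. By \eqref{eq:generated} we have $K_r\subseteq N$. Hence $A_t$
has a filtration by $S_t$-submodules whose successive quotients are the
\emph{layers}
\[
A^j_t=(K_{j-1}+N)(X^{\otimes t})\big/(K_j+N)(X^{\otimes t}),
\qquad 0\le j\le r.
\]

\subsection{The coefficient ideal of a layer}\label{subsec:coeff}

In this subsection and the next, fix $j$ with $0\le j\le r$, and write
$V,G,H,\omega,\OO$ for $V_j,G_j,H_j,\omega_j,\OO^{(j)}$. Each
$\nu\in N(Z)$ gives a $G$-map $\omega\nu\colon\omega Z\to\OO$. Let
$\fa\subseteq\OO$ be the sum of the images of all these maps, as $Z$
ranges over $\D$. It is $G$-stable. It is also an ideal of $\OO$, because
the product of $\nu$ with $\id\in\F(O_m)$ lies in $N$. Put $B=\OO/\fa$.

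An invariant element of $\fa$ need not come from $N$, since taking
$G$-invariants is not exact. This difficulty disappears on projective
modules.

\begin{lemm}\label{lemm:exact}
If $\omega Y$ is projective, then \eqref{eq:covariants} induces an
isomorphism
\[
\F(Y)/(K_j+N)(Y)\cong\Hom_G(\omega Y,B).
\]
\end{lemm}

\begin{proof}
The functor $\Hom_G(\omega Y,-)$ is exact, so it suffices to show that
$\omega N(Y)=\Hom_G(\omega Y,\fa)$. The inclusion from left to right is
the definition of $\fa$. Conversely, let $\varphi\colon\omega Y\to\fa$.
Its image lies in the sum of the images of finitely many maps
$\omega\nu_i$. Taking their direct sum, it lies in the image of a single
$\omega\nu$ with $\nu\in N(Z)$. By projectivity
$\varphi=\omega\nu\circ\alpha$ for some
$\alpha\colon\omega Y\to\omega Z$. By fullness $\alpha=\omega\beta$, and
$\nu\beta\in N(Y)$.
\end{proof}

\begin{lemm}\label{lemm:finite}
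The algebra $B^H$ is finite-dimensional.
\end{lemm}

\begin{proof}
Let $Q$ be the projective cover of $\one$. By Lemma~\ref{lemm:proj}(c)
and Lemma~\ref{lemm:exact}, $\Hom_G(Q,B)$ is a quotient of
$A_{2n_{j-1}}$. Since $n_{j-1}<n$, it is finite-dimensional by
Lemma~\ref{lemm:monotone}.

The algebra $B^H$ is purely even, because $H$ contains the parity
operator, and it is finitely generated by Hilbert's theorem. Suppose that
it is infinite-dimensional. Then it has infinitely many maximal ideals
$\fm_1,\fm_2,\dots$. Each ideal $\fm_iB$ is $H$-stable, and it is proper
because $H$ has a Reynolds operator. Put
\[
\mathfrak{b}_i=\{b\in B: U(\fg)\,b\subseteq\fm_iB\}.
\]
This is a proper $G$-stable ideal. Let $q=\dim\fg_1$. By the
Poincar\'e--Birkhoff--Witt theorem, $U(\fg)$ is spanned by products of at
most $q$ odd elements with an element of $U(\fg_0)$ on the right. Since
$\fg$ acts by superderivations, $\fm_i^{q+1}\subseteq\mathfrak{b}_i$.

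The ideals $\mathfrak{b}_i$ are therefore pairwise comaximal, and $B$
maps onto $\prod_{i\le s}B/\mathfrak{b}_i$ for every $s$. Each factor
contains the trivial module, spanned by its unit. As $Q$ is projective,
$\dim\Hom_G(Q,B)\ge s$ for every $s$, a contradiction.
\end{proof}

\subsection{The size of a layer}

For a partition $\mu\vdash t$, let $d_\mu$ be the dimension of the
corresponding irreducible $S_t$-module, and let $S_\mu$ be the Schur
functor.

\begin{lemm}\label{lemm:layer}
The length of the $S_t$-module $A^j_t$ is bounded by a polynomial in $t$.
Each of its irreducible constituents has dimension at most $(\dim V)^t$.
\end{lemm}

\begin{proof}
Choose an embedding $\iota\colon\one\to I$ into a finite-dimensional
projective module. By Lemma~\ref{lemm:proj}(a) and fullness, $I$ and
$\iota$ come from $\D$. By Lemma~\ref{lemm:proj}(b), an element of
$K_{j-1}(X^{\otimes t})$ gives a map $V^{\otimes t}\to\OO$ that factors
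through a projective, hence injective, module. This map therefore extends
along the embedding
$\id\otimes\iota\colon V^{\otimes t}\to V^{\otimes t}\otimes I$.

The module $V^{\otimes t}\otimes I$ is projective. By
Lemma~\ref{lemm:exact}, precomposition with $\id\otimes\iota$ defines an
$S_t$-equivariant map
\[
\Hom_G(V^{\otimes t}\otimes I,B)\longrightarrow
\F(X^{\otimes t})/(K_j+N)(X^{\otimes t}),
\]
and we have just seen that its image contains $A^j_t$. It suffices to
prove the lemma for the source of this map. There the constituent $\mu$
has multiplicity $\dim\Hom_G(S_\mu V\otimes I,B)$. If this is nonzero,
then $S_\mu V\ne0$, so $d_\mu\le(\dim V)^t$.

Let $U$ be a copy of the super vector space $V$ with trivial $H$-action.
The Cauchy formula
\[
\Sym^t(V^*\otimes U)=\bigoplus_{\mu\vdash t}S_\mu V^*\otimes S_\mu U
\]
shows that $\bigoplus_\mu S_\mu V^*$ embeds in $\Sym^t(V^*\otimes U)$ as
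an $H$-module. The length in question is therefore at most
\begin{equation}\label{eq:hilbert}
\dim\bigl(B\otimes\Sym^t(V^*\otimes U)\otimes I^*\bigr)^H .
\end{equation}

Grade $E=B\otimes\Sym(V^*\otimes U)$ by $t$. It is a finitely generated
supercommutative algebra; this is where the degree bound $\Delta$ is
used. Its even part $E_{\mathrm{ev}}$ is a finitely generated commutative
algebra, over which $E$ is a finite module. By Hilbert's theorem for
invariants and covariants of a reductive group \cite[\S3]{PV94}, the
algebra $E_{\mathrm{ev}}^H$ is finitely generated, and
$(E\otimes I^*)^H$ is a finite graded module over it. The degree-zero
part of $E_{\mathrm{ev}}^H$ is $B^H$, which is finite-dimensional by
Lemma~\ref{lemm:finite}. So the Hilbert function \eqref{eq:hilbert} is
polynomially bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Summing Lemma~\ref{lemm:layer} over $0\le j\le r$ gives (i), since
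$\dim V_j\le R$.

For (ii), write $V=V_r$ and $t=2m$. Since $\J_N=\J_r$, the matchings span
a subspace of $A_{2m}$ isomorphic to $\End_{G_r}(V^{\otimes m})$. This
algebra contains the image of $\C S_m$, whose dimension is
$\sum d_\mu^2$, summed over the $\mu\vdash m$ with $S_\mu V\ne0$. By the
Cauchy--Schwarz inequality,
\[
R^{2m}=\Bigl(\sum_\mu d_\mu\dim S_\mu V\Bigr)^2
\le\dim A_{2m}\cdot\sum_\mu(\dim S_\mu V)^2 .
\]
The last sum is $\dim\Sym^m(V\otimes V)\le(m+1)^{R^2}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{theo:main} and~\ref{theo:models}}

\begin{proof}[Proof of the Main Theorem]
The two cases exclude each other, and $f=0$ is in case (b). Let $f\ne0$,
let $N$ be its connection kernel, and suppose that
$\dim A_{2n}<(2n-1)!!$ for some $n$.

By Lemma~\ref{lemm:monotone}, $A_0$ is a nonzero finite-dimensional
commutative algebra. Let $\prod_{i=1}^s(x-\delta_i)$ be the minimal
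polynomial of $\bigcirc$ in $A_0$, with roots repeated according to
multiplicity. Put $A^{(i)}_t=A_t/(\bigcirc-\delta_i)A_t$. This is the
quotient of $\F_t$ by a proper ideal containing
$\bigcirc-\delta_i\varnothing$. There are $(2n-1)!!$ matchings on $2n$
ends, so they are linearly dependent in $A^{(i)}_{2n}$.
Proposition~\ref{prop:key} therefore applies to each $A^{(i)}$, and gives
an integer $R_i$.

The subspaces $\prod_{h<i}(\bigcirc-\delta_h)A_t$ filter $A_t$, and the
$i$-th successive quotient is a quotient of $A^{(i)}_t$. Hence
\[
\max_i\dim A^{(i)}_t\le\dim A_t\le\sum_i\dim A^{(i)}_t,
\]
and (b) holds with $R_f=\max_iR_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:models}]
The connection kernel $N$ is proper and contains
$\bigcirc-\delta\varnothing$. If $f=\lambda\circ P_{k,\ell}$, then
$k-2\ell=\delta$, so $(k,\ell)=(k_j,\ell_j)$ for some $j$. For such a
pair, $f$ factors linearly through $P_{k_j,\ell_j}$ if and only if it
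vanishes on $K_j(\one)$. As $K_j$ is an ideal, this says that
$K_j\subseteq N$. By \eqref{eq:generated} it is equivalent to
$\J_j\subseteq\J_N$.

If $\J_j\subseteq\J_N$, then Proposition~\ref{prop:key} applies with
$n=n_j$. It gives $\J_N=\J_r$ with $r\le j$, so $f$ is in case (b) and
$R_f=k_r+2\ell_r\le k_j+2\ell_j$.

Conversely, in case (b) the proposition applies for all large $n$, so
$\J_N=\J_r$ and $R_f=k_r+2\ell_r$. Then $\J_j\subseteq\J_N$ exactly when
$k_j+2\ell_j\ge R_f$. Taking $j=r$ gives the last assertion.
\end{proof}

\section{Bounded cutwidth and optimal evaluation}\label{sec:eval}

The \emph{cutwidth} of an ordering of the vertices is the largest number
of edges between an initial segment and its complement. Let $\Gamma$ be a
finite set of gadgets. A \emph{$\Gamma$-network} consists of copies of
elements of $\Gamma$, called nodes, with a pairing of all their open
ends. Gluing gives a linear combination of graphs, on which $f$ can be
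evaluated. Cutwidth then refers to an ordering of the nodes. Circle-free
graphs are the networks of stars.

\subsection{Rewriting to bounded cutwidth}

For $\ell=0$ the invariants of $\OO$ are generated by finitely many
graphs, by Hilbert's theorem. That theorem is not available for
supergroups, and the following result takes its place.

\begin{theo}\label{theo:cutwidth}
For all $k,\ell,\Delta$ there is $w_0$ with the following property. For
every $\Delta$-graph $G$, the element $P_{k,\ell}(G)$ is a linear
combination of elements $P_{k,\ell}(G')$, where each $G'$ is circle-free,
has as many vertices as $G$, and has an ordering of cutwidth at most
$w_0$.
\end{theo}

\begin{proof}
Let $\delta=k-2\ell$ and $(k,\ell)=(k_r,\ell_r)$. The kernel of
$P_{k,\ell}$ is $K_r(\one)$, and all the $K_j(\one)$ are graded by the
number of vertices. So it suffices to show, for each $0\le j\le r$, that
$K_{j-1}(\one)$ lies in the sum of $K_j(\one)$ and a span of graphs of
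bounded cutwidth. Fix $j$, and write $H$ and $\OO$ for $H_j$ and
$\OO^{(j)}$.

Choose an embedding $\iota\colon\one\to I$ with $I=\Ind M$. This is
possible because every projective is a summand of an induced module. By
Lemma~\ref{lemm:proj}(b), each element of $K_{j-1}(\one)$ maps to
$\psi\circ\iota$ for some
\[
\psi\in\Hom_{G_j}(I,\OO)=\Hom_H(M,\OO).
\]
By Hilbert's theorem, $\OO^H$ has finitely many generators $z_a$, and
$\Hom_H(M,\OO)$ has finitely many generators $\psi_b$ as an
$\OO^H$-module.

Let $g_a\colon I\to I\otimes\OO$ be the $G_j$-map that sends $x\in M$ to
$x\otimes z_a$. Then $z_a\psi$ is the composite of $g_a$ with $\psi$,
followed by multiplication in $\OO$, since these two $G_j$-maps agree on
$M$. Hence $\psi\circ\iota$ is a linear combination of chains
\[
\psi_b\circ g_{a_1}\circ\dots\circ g_{a_s}\circ\iota ,
\]
in which the factors from $\OO$ are multiplied together.

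By Lemma~\ref{lemm:proj}(a), $I$ is the image of a summand of a finite
sum of tensor powers of $X$. By \eqref{eq:covariants}, each of the
finitely many maps $\iota,g_a,\psi_b$ is then represented by a fixed
matrix of linear combinations of fragments. A chain lifts to a
combination of graphs, each made by joining fragments from a fixed finite
list end to end. Ordering the vertices along the chain gives cutwidth
bounded independently of $s$. Free circles are replaced by $\delta$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{theo:eval}(i)]
Assume $f\ne0$. By Theorem~\ref{theo:models}, $f=\lambda\circ P$ with
$P=P_{k,\ell}$ and $k+2\ell=R_f$. In the standard bases $P$ has rational
coefficients, and $\dim\OO_m$ is polynomial in $m$. Let $w_0$ be as in
Theorem~\ref{theo:cutwidth}. Free circles in the input contribute a known
factor, so we ignore them.

First compute $P(G)$ by sweeping along the given ordering. The part
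already processed is represented by an element of
$\OO_{\le m}\otimes V^{\otimes t}$, with $t\le w$ and $m=O(|G|)$. Adding
a node permutes the tensor factors, with signs, and applies a fixed map
to boundedly many of them. All entries have polynomially many bits, so
the sweep takes time $R_f^{\,w}|G|^{O(1)}$.

Next, for each $m=O(|G|)$, find graphs $G_1,\dots,G_s$ with $m$ vertices
and with orderings of cutwidth at most $w_0$, whose images form a basis
of the span of the images of all such graphs. For this, consider the
$t$-fragments with $i$ vertices that arise as initial segments of
orderings of cutwidth at most $w_0$. For each $i$ and each $t\le w_0$,
keep a list of them whose images in $\OO_i\otimes V^{\otimes t}$ form a
basis of the span of all their images. To pass from $i$ to $i+1$, add a
vertex to each listed fragment in each of the boundedly many ways, and
discard dependent results. This takes polynomial time.

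By Theorem~\ref{theo:cutwidth}, the degree-$m$ part of $P(G)$ has the
form $\sum_ic_iP(G_i)$. The rational numbers $c_i$ are found by solving a
linear system of polynomial size. The contribution of this part to $f(G)$
is $\sum_ic_if(G_i)$. Finally, adding a vertex acts on the
finite-dimensional spaces $A_0,\dots,A_{w_0}$ by one of finitely many
fixed rational matrices, so each $f(G_i)$ is computed in polynomial time.
\end{proof}

The last two steps do not depend on the ordering of $G$. They reduce $f$
in polynomial time to the generic partition function with $R_f$ colours
on the same graph. They also show that $f$ is determined by finitely many
rational numbers.

\subsection{The lower bound}

We use only the following consequence of the Strong Exponential Time
Hypothesis: for no $\theta<1$ can satisfiability of CNF formulas on $n$
variables be decided in time $2^{\theta n}$ times a polynomial in the
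length of the formula.

\begin{proof}[Proof of Theorem~\ref{theo:eval}(ii)]
Write $R=R_f$, and let $V=V_r$, where $\J_N=\J_r$. We have
$R^b=\sum_{\mu\vdash b}d_\mu\dim S_\mu V$, and $\sum_\mu\dim S_\mu V$ is
polynomially bounded in $b$. So we can choose $b$, $\mu\vdash b$ and
$m\ge1$ with $S_\mu V\ne0$ and
\[
d_\mu\ge2^m\ge(R-\varepsilon/2)^b .
\]
Young's seminormal form gives matrix units $E_{xy}\in\mathbb{Q}S_b$ in
the block of $\mu$, indexed by $x,y\in\{0,1\}^m$. Regard them as
combinations of matchings. The idempotent $E=E_{00}$ is a polynomial in
the Jucys--Murphy elements, so it is fixed by the anti-involution
$\sigma\mapsto\sigma^{-1}$. It is nonzero on $V^{\otimes b}$, so
$E\notin N$. Choose a fragment $Z$ with $\kappa=f(E\ast Z)\ne0$.

A bundle of $b$ parallel edges now serves as a register with states
$\{0,1\}^m$. Any rational linear map on one or two registers is a gadget,
being a combination of the $E_{xy}$ or of the $E_{xy}\otimes E_{x'y'}$.

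Given a formula with $sm$ variables, use $s$ registers for the variables
and one for a flag, of which only two states, $0$ and $1$, are used.
Apply $\sum_xE_{x0}$ to each variable register and $E$ to the flag. For
each clause, visit the variable registers in turn, each time applying the
gate that sets the flag to $1$ if that register satisfies the clause.
Then apply $E_{01}$ to the flag, which resets state $1$ and annihilates
state $0$. After the last clause apply $\sum_xE_{0x}$ to each variable
register. Only finitely many different gates occur, and their composite
is $a\,E^{\otimes(s+1)}$, where $a$ is the number of satisfying
assignments.

Join consecutive registers alternately at their outputs and at their
inputs, so that they form a single bundle, and glue its two ends to $Z$.
Since $E$ is idempotent and fixed by reversal, the network has value
$\kappa a$. Ordering the gates by time gives cutwidth at most $(s+3)b$.
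An algorithm with base $R-\varepsilon$ would thus decide satisfiability
in time $2^{\theta sm}$ times a polynomial, where
$\theta=\log(R-\varepsilon)/\log(R-\varepsilon/2)<1$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Hamiltonian cycles}

Let $\Delta\ge2$, and let $\ham(G)$ count the cycles through all vertices
of $G$. Loops and pairs of parallel edges count as cycles, free circles
are ignored, and $\ham(\varnothing)=0$. The circle factor is $1$. The
connection ranks are finite, because a row depends only on how many
spanning systems of paths, or spanning cycles, the fragment has of each
of finitely many connectivity types.

Take $V=\C^{1|0}\oplus U$ with $U=\C^{2|2}$. Let $x\in\End(U)$ act by
$\alpha$ on the even part and by $\beta$ on the odd part. Let the vertex
functional vanish unless exactly two half-edges carry vectors of $U$, and
let it pair those two through $x$. The resulting mixed partition function
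$p_{\alpha,\beta}$ is a sum over the $2$-factors of $G$, in which a cycle
of length $m$ has weight $\str x^m=2(\alpha^m-\beta^m)$. Only $2$-factors
with one cycle contribute to the derivative at $\alpha=\beta$, so
\[
\ham(G)=\frac12\int_0^1
\frac{\partial p_{\alpha,\beta}(G)}{\partial\alpha}\Big|_{\alpha=\beta}
\,d\beta .
\]
Thus $\ham$ is a linear functional of $P_{3,1}$. By
Theorem~\ref{theo:models} its base is $1$ or $5$. A functional of
$P_{1,0}$ depends only on the degree sequence, so $R_{\ham}=5$. This
agrees with the base $4$ found for the matchings connectivity matrix in
\cite{CLN18}, with one more state for an unused edge.

The integral cannot be replaced by finitely many evaluations and
derivatives.

\begin{prop}\label{prop:notjet}
The parameter $\ham$ is not a finite sum of parameters
$\lambda\circ P_{k,\ell}$ in which each $\lambda$ vanishes on an ideal of
finite codimension.
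\end{prop}

\begin{proof}
Otherwise $\ham=\sum_z\lambda_z\circ P_z$, where each $P_z$ is a model
with values in a finite-dimensional local superalgebra $\Lambda_z$. The
circle-free graphs with all degrees two span the polynomial ring on the
cycles $C_1,C_2,\dots$. Let $\fm$ be the ideal generated by the cycles.
Then $\ham(C_m)=1$ and $\ham(\fm^2)=0$. Also $P_z(C_m)=\str x_z^m$ for an
even matrix $x_z$ over $\Lambda_z$.

Let $Z$ be the set of $z$ for which $P_z(\fm)$ lies in the maximal ideal
of $\Lambda_z$. By the Chinese remainder theorem there is $e\in1+\fm^2$
with $P_z(e)=1$ for $z\in Z$ and $P_z(e)=0$ for $z\notin Z$. Evaluating
at $eC_m$ gives $1=\sum_{z\in Z}\lambda_z(\str x_z^m)$ for all $m\ge1$.

Decompose $x_z$ according to the eigenvalues $\gamma$ of its reduction
modulo the maximal ideal. For large $m$ this gives
$\str x_z^m=\sum_{\gamma\ne0}q_{z,\gamma}(m)\gamma^m$. Here
$q_{z,\gamma}$ is a polynomial, and $q_{z,\gamma}(0)$ is the
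superdimension of the summand belonging to $\gamma$. For $z\in Z$ these
superdimensions vanish, because all positive powers of the reduction have
supertrace zero. Comparing the terms with $\gamma=1$ gives the polynomial
identity $1=\sum_{z\in Z}\lambda_z(q_{z,1}(m))$, which fails at $m=0$.
\end{proof}

\subsection{The degree bound is necessary}\label{subsec:unbounded}

\begin{prop}\label{prop:unbounded}
Let $g\colon\mathbb{Z}_{\ge0}\to\mathbb{Z}_{\ge0}$ be nondecreasing, with
$g(0)=0$. There is a parameter $f$ of all graphs, with circle factor $2$,
such that
\[
g(t)\le\rk M_{f,t}\le3^tg(t)+2^{t+1}\qquad(t\ge0).
\]
\end{prop}

For $g(t)=\lfloor t^{t/4}\rfloor$, $t\ge1$, neither case of the Main
Theorem holds.

\begin{proof}
Suppose that $G$ consists of $c$ circles and two vertices joined by $m$
edges, carrying $i$ and $i'$ loops. Put $f(G)=2^c$ if $i=i'<g(m)$. Put
$f(G)=0$ for all other graphs. The fragments with one vertex, $t$ open
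ends at that vertex and fewer than $g(t)$ loops index an identity
submatrix. This gives the lower bound.

Place the tensor powers of two generic vectors $a,b\in\C^2$ at the two
vertices. The resulting network has value
$2^c\langle a,a\rangle^i\langle b,b\rangle^{i'}\langle a,b\rangle^m$. The
three inner products are algebraically independent, so $f(G)$ is a linear
functional of this value. Hence every relation among matchings that holds
on $\C^2$ lies in the connection kernel, and the matchings on $s$ ends
span at most $2^s$ dimensions.

Fragments without vertices therefore contribute at most $2^t$ to the
rank. So do those with two vertices, which pair nontrivially only with
the former. Those with more vertices give zero rows. A one-vertex
fragment with a nonzero row has fewer than $g(t)$ loops. Once its number
of loops and its set $S$ of open ends at the vertex are fixed, only a
matching on the other ends remains. These fragments contribute at most
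$g(t)\sum_S2^{t-|S|}=3^tg(t)$.
\end{proof}

\section{Positive characteristic}\label{sec:charp}

In this section vertex degrees are unrestricted. An \emph{ordinary model}
with $k$ colours assigns a weight in $\Bbbk$ to every multiset of
colours. Its partition function sums, over all edge-colourings, the
product of the weights at the vertices, and each circle contributes $k$.
Equivalently, the model is a space with an orthonormal basis of size $k$,
together with one $S_d$-invariant tensor of each degree $d$.

\subsection{Lifting symmetric tensors}

We use the standard description of the Verlinde category $\Ver$
\cite[\S2]{EOV17}. It is the quotient of the category of representations
of the cyclic group $C_p$ by its negligible morphisms. The quotient
functor is full and symmetric monoidal. It sends the Jordan block $J_i$
of size $i<p$ to a simple object $L_i$, of Frobenius--Perron dimension
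$\sin(i\pi/p)/\sin(\pi/p)\ge1$. These are all the simple objects, and
$L_1=\one$. For $Z=\bigoplus_aL_{i_a}$ put $\tilde Z=\bigoplus_aJ_{i_a}$.

\begin{lemm}\label{lemm:lift}
For $Z\in\Ver$, the map
$\Hom_{C_p}(\one,\tilde Z^{\otimes d})^{S_d}\to
\Hom(\one,Z^{\otimes d})^{S_d}$
is surjective. The dimension of its target is polynomially bounded in
$d$.
\end{lemm}

\begin{proof}
Expanding the tensor power gives
\[
\Hom(\one,Z^{\otimes d})^{S_d}
=\bigoplus_{\sum d_a=d}
\Hom\Bigl(\one,\bigotimes_aL_{i_a}^{\otimes d_a}\Bigr)^{\prod_aS_{d_a}},
\]
and there is a compatible decomposition for $\tilde Z$. For $i\ge2$ the
symmetriser of $S_{p-1}$ vanishes on $L_i^{\otimes(p-1)}$
\cite[Proposition~2.4]{EOV17}. So in a nonzero summand, $d_a<p$ whenever
$i_a\ge2$. The summands therefore have bounded dimension, and there are
polynomially many.

To lift an invariant, take any preimage and average it over the product
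of the groups $S_{d_a}$ with $i_a\ge2$. This product has order prime to
$p$. The other groups $S_{d_a}$ act trivially, since $J_1$ is the trivial
module.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:charp}}

An ordinary model with $k$ colours has $\rk M_{f,t}\le k^t$. For the
converse, suppose first that $\Bbbk$ is algebraically closed.

\emph{A model in $\Ver$.} The bound at $t=0$ makes $f$ multiplicative.
The additive idempotent completion of its connection category is then
semisimple and of moderate growth. This is proved in
\cite[\S\S3, 4.1, 4.2]{Whi26} by an argument of Schrijver \cite{Sch15},
which does not use the characteristic; see also \cite{EP26}. By
\cite[Theorem~1.1]{CEO23}, a semisimple symmetric tensor category of
moderate growth has a faithful symmetric tensor functor to $\Ver$, unique
up to isomorphism.

Let $Y=\bigoplus_iL_i^{\oplus m_i}$ be the image of the generating object
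$X$. The strand gives a nondegenerate symmetric form $b$ on $Y$. The
$d$-star gives $T_d\in\Hom(\one,Y^{\otimes d})^{S_d}$. The value $f(G)$
is obtained by contracting the $T_{\deg v}$ along the edges of $G$ with
$b$, each circle contributing $\dim Y$.

\emph{An ordinary model.} Lift each $T_d$ to $\tilde Y$ by
Lemma~\ref{lemm:lift}. Lift $b$ to a symmetric form on $\tilde Y$: for
odd $p$ symmetrise any lift, and for $p=2$ the module $\tilde Y$ is
trivial and the lift is unique. The lifted form is nondegenerate, because
the kernel of $\End_{C_p}(\tilde Y)\to\End(Y)$ is nilpotent. The quotient
functor preserves the scalars $\End(\one)$, so the lifted data have
partition function $f$. Now forget the action of $C_p$.

For odd $p$ the form has an orthonormal basis, and we obtain a model with
$\sum_ii\,m_i$ colours. For $p=2$, first add two orthonormal vectors that
occur in none of the vertex tensors. This changes no value of $f$ and
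makes the form non-alternating, so it has an orthonormal basis.

\emph{The least number of colours.} If $f$ has a model with $k$ colours,
the antisymmetriser on $k+1$ strands lies in the connection kernel. So it
vanishes on $Y^{\otimes(k+1)}$. The largest tensor power of $Y$ on which
the antisymmetriser is nonzero is the $(\sum_ii\,m_i)$-th
\cite[\S4]{CEO23}. Hence $k\ge\sum_ii\,m_i$.

\emph{The base.} Let $\rho$ be the Frobenius--Perron dimension of $Y$,
which is the sum in the theorem. Faithfulness gives
$\rk M_{f,t}\le\dim\Hom(\one,Y^{\otimes t})\le\rho^t$. For the lower
bound write $Y^{\otimes n}=\bigoplus_iL_i\otimes M_i$. Some $M=M_i$ has
dimension at least a constant times $\rho^n$. The semisimple algebra
$E=\End(X^{\otimes n})$ has dimension $\rk M_{f,2n}$ and acts on $M$. The
Cauchy--Schwarz inequality gives
\[
(\dim M)^2\le\dim E\cdot\dim\End_E(M).
\]
Moreover
\[
\End_E(M)\subseteq\End(Y^{\otimes n})^{S_n}
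\cong\Hom\bigl(\one,(Y\otimes Y^*)^{\otimes n}\bigr)^{S_n},
\]
which has polynomially bounded dimension by Lemma~\ref{lemm:lift}. The
limit formula follows.

\emph{Finite fields.} Let $\Bbbk$ be finite. Apply the above over its
algebraic closure, and let $\sigma$ be the Frobenius automorphism over
$\Bbbk$. The connection category and $\Ver$ are both defined over
$\Bbbk$. So uniqueness of the functor gives an element $g$ of
$\mathrm{Aut}(Y)=\prod_i\mathrm{GL}_{m_i}$ that carries
$\sigma(b,T_0,T_1,\dots)$ to $(b,T_0,T_1,\dots)$. By Lang's theorem
$g=u^{-1}\sigma(u)$ for some $u$, and then $u\cdot(b,T_0,T_1,\dots)$ is
defined over $\Bbbk$. The lifting argument works over $\Bbbk$.

Finally, add $p$ orthogonal non-isotropic vectors that occur in none of
the vertex tensors. For odd $p$, choose their norms so that the
discriminant is a square. For $p=2$ the enlarged form is non-alternating.
In both cases it has an orthonormal basis over $\Bbbk$. \qed

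\medskip
For example, let $p=5$. Let $f(G)=3^c$ if all degrees of $G$ are two and
$G$ has $c$ components, circles included, and let $f(G)=0$ otherwise.
This is a network on $L_3$, so $\rho\le(1+\sqrt5)/2<2$. Hence $Y$ is
simple, and its dimension is $3$, so $Y=L_3$. The connection ranks of $f$
grow with the golden ratio as their base.

\end{document}
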